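\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{From Paley-Wiener spaces with trivial zeros to Painlev\'e~VI:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burnol determined the reproducing kernel and the Krein system of a Paley-Wiener
space with $n$ prescribed imaginary zeros. For zeros in arithmetic progression
he showed that a quotient of two coefficients of such systems solves the sixth
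Painlev\'e equation. We give a short proof of the whole theorem, by projecting
onto the span of $n$ exponentials in $L^2(-x,x)$. Integration by parts gives the
kernel and the Krein system. The non-linear equations come from evaluating a
kernel of rank one at the four corners of $[-x,x]^2$. All computations,
including the passage to Painlev\'e~VI, are written out.
\end{abstract}

\section{Introduction and summary of results}

Fix $x>0$ and put $a=e^{-x}$. The Paley-Wiener space $PW_x$ consists of the
functions
\[
\widehat\phi(w)=\int_{-x}^x\phi(y)e^{iwy}\,dy,\qquad \phi\in L^2(-x,x),
\]
and is normed by $\|\phi\|$. Take $n\geq1$ distinct real numbers
$\kappa_1,\dots,\kappa_n$, and let $\sigma$ be the sequence of ``trivial zeros''
$z_j=-i\kappa_j$. The quotients
\[
\frac{\widehat\phi(w)}{\prod_j(w-z_j)},\qquad
\widehat\phi(z_1)=\dots=\widehat\phi(z_n)=0,
\]
again normed by $\|\phi\|$, form a Hilbert space $PW_x(\sigma)$ of entire
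functions. Scalar products are linear in the second argument, and
$\cK_\sigma(z,w)$ denotes the value at $w$ of the vector which represents
evaluation at $z$.

Burnol \cite{B} expresses $\cK_\sigma$ through a normalized entire function
$\cE_\sigma$. He shows that $\cE_\sigma$ evolves in $x$ by a Krein system, and
gives several formulas for the coefficient $\mu_\sigma$ of that system. When
$\kappa_j=\frac{\nu+1}2+j-1$ the coefficient is written $\mu_{\nu,n}$, and his
main result is that $q=a\mu_{\nu+1,n}/\mu_{\nu,n}$, as a function of $b=a^2$,
satisfies
\begin{equation}\label{eq:PVI}
\begin{split}
\frac{d^2q}{db^2}={}&\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-b}\Big)
\Big(\frac{dq}{db}\Big)^2-\Big(\frac1b+\frac1{b-1}+\frac1{q-b}\Big)\frac{dq}{db}\\
&+\frac{q(q-1)(q-b)}{b^2(b-1)^2}\Big(\alpha+\frac{\beta b}{q^2}
+\frac{\gamma(b-1)}{(q-1)^2}+\frac{\delta b(b-1)}{(q-b)^2}\Big)
\end{split}
\end{equation}
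with
\begin{equation}\label{eq:par}
(\alpha,\beta,\gamma,\delta)=\Big(\frac{m^2}2,\,-\frac{(m+1)^2}2,\,
\frac{n^2}2,\,\frac{1-n^2}2\Big),\qquad m=\nu+n.
\end{equation}
The complete statement, which is the concluding theorem of \cite{B}, is
Theorem~\ref{thm:main} below.

The proof in \cite{B} passes through a determinantal identity of Okada, a
version of Crum's theorem for Krein systems, and a family of contiguity
relations among eight auxiliary quantities. It ends with a long elimination,
which is only outlined there. We replace these steps by two identities for the
projection onto the span of the $e^{\kappa_jy}$. The first
(Lemma~\ref{lem:var}) differentiates boundary values with respect to $x$. The
second (Lemma~\ref{lem:rank}) says that the projection kernels for $\nu$ and
$\nu+1$ differ, after a conjugation, by a kernel of rank one. The elimination
then reduces to two small rational identities. Beyond calculus and linear
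algebra we use only Andr\'eief's integration formula and the location of the
zeros of orthogonal polynomials. No result of \cite{B}, of de Branges' theory
or of isomonodromy theory is assumed.

Several ingredients have earlier sources. Lemma~\ref{lem:var} is a
finite-dimensional case of the endpoint calculus of Jimbo, Miwa, M\^ori and
Sato \cite{JMMS} and of Tracy and Widom \cite{TW}. Lemma~\ref{lem:rank} is a
form of Christoffel's classical formula for multiplying a weight by a linear
factor \cite[\S2.5]{Sz}. Our $\cE_\sigma$ is the function of \cite{B,B2}, written
differently, and the argument for its uniqueness is that of \cite{B}. The
first order system \eqref{eq:qp} is equivalent to one stated in \cite{B}; see
Remark~\ref{rem:T}.

Painlev\'e~VI is known to govern orthogonal polynomials for generalized Jacobi
weights \cite{Mag}. Its $\sigma$-form governs the associated Hankel determinants
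\cite{HS,FW,CZ}, and \cite{SM} compares the $\sigma$-functions before and after
a Christoffel transformation. The argument below reaches the quotient $q$
directly, without the $\sigma$-form or B\"acklund transformations.

\section{An identity for boundary values}

Write $\ip fv=\int_{-x}^xf(y)v(y)\,dy$, without conjugation. Let $V$ be the
complex span of the functions $e_j(y)=e^{\kappa_jy}$. It is stable under
conjugation and under $\partial_y$. The matrix $G=(\ip{e_i}{e_j})$ is positive
definite, and we put $g=\det G$. Let $h_1,\dots,h_n\in V$ be the dual basis,
$\ip{h_i}{e_j}=\delta_{ij}$. The symmetric kernel
\[
k(y,\eta)=\sum_je_j(y)h_j(\eta)=\sum_{i,j}(G^{-1})_{ij}\,e_i(y)e_j(\eta)
\]
satisfies $\ip{k(\cdot,\eta)}v=v(\eta)$ for $v\in V$. For $t\in\CC$, the
component of $e^{-ty}$ orthogonal to $V$ is
\begin{equation}\label{eq:r}
r_t(y)=e^{-ty}-\sum_jh_j(y)\,
\frac{e^{(t-\kappa_j)x}-e^{-(t-\kappa_j)x}}{t-\kappa_j}.
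\end{equation}
All these objects are real-analytic in $x>0$. A prime will always mean the total
derivative $\frac d{dx}=-a\frac d{da}$. We define
\begin{equation}\label{eq:mu}
\mu=-2(-1)^nk(x,-x),\qquad\qquad f^+=(-1)^nf(x),\quad f^-=f(-x),
\end{equation}
where $f$ is any function of $y$.

\begin{lemma}\label{lem:var}
Let $(f,\lambda)$ be either $(r_t,-t)$ or $(h_j,-\kappa_j)$. Then
\begin{equation}\label{eq:var}
(f^\pm)'=\pm\lambda f^\pm+\mu f^\mp.
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\partial_xf$ and $\partial_yf-\lambda f$ belong to $V$. Also, for
every fixed $v\in V$, the number $\ip fv$ does not depend on $x$, and
$\ip f{\partial_yv+\lambda v}=0$; this is clear for $v=e_i$. Differentiating
$\ip fv$ in $x$ gives the first of the following equations, and integrating by
parts gives the second:
\begin{align*}
\ip{\partial_xf}v&=-f(x)v(x)-f(-x)v(-x),\\
\ip{\partial_yf-\lambda f}v&=f(x)v(x)-f(-x)v(-x).
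\end{align*}
By addition and subtraction,
$\partial_xf\pm(\partial_yf-\lambda f)=-2f(\mp x)\,k(\cdot,\mp x)$.
Evaluate this at $y=\pm x$.
\end{proof}

\section{The function $\cE_\sigma$ and its Krein system}

Since $r_{-\kappa_j}=0$, the quotient $\psi_t=r_t/\prod_j(t+\kappa_j)$ is entire
in $t$. It is orthogonal to $V$. It is never the zero function: modulo $V$ it
is a non-zero multiple of $e^{-ty}$, or of $ye^{-ty}$ if $t$ is one of the
$-\kappa_j$. Put
\[
E(t)=\psi_t^-,\qquad F(t)=\psi_t^+.
\]
These functions are entire, and real for real $t$. Because
$\partial_yr_t+tr_t$ lies in $V$, the integral of $\partial_y(r_sr_t)$ over
$(-x,x)$ equals $-(s+t)\ip{r_s}{r_t}$. Hence
\begin{equation}\label{eq:CD}
(s+t)\ip{\psi_s}{\psi_t}=E(s)E(t)-F(s)F(t).
\end{equation}

\begin{lemma}\label{lem:shape}
There are real polynomials $M(t)=t^n+\cdots$ and $N(t)=\frac\mu2t^{n-1}+\cdots$,
the dots denoting lower powers, such that
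\begin{equation}\label{eq:shape}
\Phi(t):=E(t)\prod_j(t^2-\kappa_j^2)=e^{xt}M(t)+e^{-xt}N(-t).
\end{equation}
Moreover $F(t)=E(-t)$.
\end{lemma}

\begin{proof}
We have $\Phi(t)=r_t(-x)\prod_j(t-\kappa_j)$, so \eqref{eq:shape} is read off
from \eqref{eq:r}. The coefficient of $t^{n-1}$ in $N(-t)$ is
$\sum_jh_j(-x)e^{\kappa_jx}=k(x,-x)$, as required.

Likewise $F(-t)\prod_j(t^2-\kappa_j^2)=r_{-t}(x)\prod_j(t+\kappa_j)$ is $e^{xt}$
times a monic polynomial of degree $n$, plus $e^{-xt}$ times a polynomial of
degree $<n$. Therefore
\[
e^{xt}\big(E(t)-F(-t)\big)\prod_j(t^2-\kappa_j^2)=e^{2xt}M_0(t)+N_0(t)
\]
with real polynomials $M_0$, $N_0$ of degree $<n$. This function has at least
$2n$ real zeros, counted with multiplicity. By Rolle's theorem its $n$th
derivative $e^{2xt}(\partial_t+2x)^nM_0$ has at least $n$. This forces $M_0=0$,
and then $N_0=0$.
\end{proof}

\begin{proposition}\label{prop:E}
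Define $\cE_\sigma(it)=E(t)$ and
$\cF_\sigma(w)=\overline{\cE_\sigma(\overline w)}$. Then
$\cF_\sigma(w)=\cE_\sigma(-w)$, and
\begin{gather}
\cK_\sigma(z,w)=\frac{\overline{\cE_\sigma(z)}\cE_\sigma(w)
-\overline{\cF_\sigma(z)}\cF_\sigma(w)}{i(\overline z-w)},\label{eq:K}\\
-a\frac d{da}\cE_\sigma(w)=-iw\,\cE_\sigma(w)+\mu\,\cF_\sigma(w),\label{eq:Krein}\\
\cE_\sigma(i\RR)\subset\RR,\qquad \cE_\sigma(0)>0,\qquad
\lim_{t\to+\infty}\frac{\cE_\sigma(-it)}{\cE_\sigma(it)}=0.\label{eq:norm}
\end{gather}
No other entire function satisfies both \eqref{eq:K} and \eqref{eq:norm}.
\end{proposition}

\begin{proof}
As $E$ is real on $\RR$, we have $\cF_\sigma(it)=E(-t)=F(t)$. So
\eqref{eq:Krein} is Lemma~\ref{lem:var} for $r_t^-$, divided by
$\prod_j(t+\kappa_j)$.

The transform $\widehat\phi$ vanishes on $\sigma$ exactly when $\phi\perp V$.
The corresponding element of $PW_x(\sigma)$ then takes the value
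$i^{-n}\ip{\psi_t}\phi$ at $w=it$. Evaluation at $z=is$ is thus represented by
$\phi=i^n\psi_{\overline s}$, and
$\cK_\sigma(is,it)=\ip{\psi_{\overline s}}{\psi_t}$. Since
$i(\overline z-w)=\overline s+t$, formula \eqref{eq:K} is \eqref{eq:CD}.

The limit in \eqref{eq:norm} follows from \eqref{eq:shape}, which also shows
that $E(t)>0$ for large $t$. For real $t$, \eqref{eq:CD} gives
$E(t)^2-E(-t)^2=2t\|\psi_t\|^2$. Thus $E$ has no positive zero. Nor does it
vanish at $0$, for the left side would then be $O(t^2)$. Hence $E(0)>0$.

For uniqueness, take any function satisfying \eqref{eq:K} and \eqref{eq:norm},
and let $A(t)$, $B(t)$ be the even and odd parts of its value at $it$. For real
$s,t$, \eqref{eq:K} reads
\[
(s+t)\cK_\sigma(is,it)=2A(s)B(t)+2B(s)A(t).
\]
Taking $s=0$ and $s=t$ determines $A(0)B(t)$ and $A(t)B(t)$. As $A(0)>0$ and
$B\not\equiv0$, the pair $(A,B)$ is determined up to a change to $(A/c,cB)$ with
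$c>0$. The limit in \eqref{eq:norm} says that $B/A\to1$, so $c=1$.
\end{proof}

\section{Formulas for the mu-function}

\begin{proposition}\label{prop:gram}
We have
\begin{gather}
\mu=\frac{2(-1)^n}g\,
\begin{vmatrix}G&(e^{-\kappa_ix})_i\\ (e^{\kappa_jx})_j&0\end{vmatrix},
\label{eq:gram}\\
k(\pm x,\pm x)=\tfrac12(\log g)'\pm\sum_j\kappa_j,\label{eq:diag}\\
\mu^2=-(\log g)''=-a\frac d{da}a\frac d{da}\log g.\label{eq:tau}
\end{gather}
\end{proposition}

\begin{proof}
The bordered determinant equals $-g\,k(x,-x)$, which gives \eqref{eq:gram}. To
get \eqref{eq:diag}, multiply the identity
$2e^{\pm(\kappa_i+\kappa_j)x}=G_{ij}'\pm(\kappa_i+\kappa_j)G_{ij}$ by
$(G^{-1})_{ij}$ and sum over $i,j$. Finally Lemma~\ref{lem:var} gives
$(e^{-\kappa_jx}h_j^-)'=\mu e^{-\kappa_jx}h_j^+$. Summing over $j$, we find
\[
k(-x,-x)'=\mu(-1)^nk(-x,x)=-\tfrac12\mu^2,
\]
and \eqref{eq:tau} follows from \eqref{eq:diag}.
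\end{proof}

\begin{proposition}\label{prop:W}
Suppose that $\kappa_i+\kappa_j\neq0$ for all $i,j$. The Wronskians in $x$
\[
W_+=W(\ch\kappa_1x,\dots,\ch\kappa_nx),\qquad
W_-=W(\sh\kappa_1x,\dots,\sh\kappa_nx)
\]
have no zero for $x>0$, and
\begin{equation}\label{eq:W}
\mu=a\frac d{da}\log\Big|\frac{W_+}{W_-}\Big|.
\end{equation}
\end{proposition}

\begin{proof}
Write $M(t)\pm N(t)=\sum_{l=0}^nc_l^\pm(x)t^l$, so that $c_n^\pm=1$ and
$c_{n-1}^+-c_{n-1}^-=\mu$. By \eqref{eq:shape},
\[
\Phi(t)+\Phi(-t)=2\sum_lc_l^+\,\partial_x^l\ch tx,\qquad
\Phi(t)-\Phi(-t)=2\sum_lc_l^-\,\partial_x^l\sh tx.
\]
The left sides vanish at $t=\kappa_j$. So the $\ch\kappa_jx$ solve one monic
linear differential equation of order $n$ on $x>0$, and the $\sh\kappa_jx$ solve
another. Both families are linearly independent. Hence $W_\pm$ do not vanish,
and Liouville's formula $W_\pm'=-c_{n-1}^\pm W_\pm$ gives \eqref{eq:W}.
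\end{proof}

From now on $\nu$ is real and $\kappa_j=\frac{\nu+1}2+j-1$. The substitution
$t=e^y$ gives $G_{ij}=\int_a^{1/a}t^{\nu+i+j-2}\,dt$. Let
$\Delta(t_1,\dots,t_l)=\prod_{i<j}(t_j-t_i)$.

\begin{proposition}\label{prop:int}
We have
\begin{equation}\label{eq:int}
\mu_{\nu,n}=2n\,
\frac{\int_{[a,1/a]^{n-1}}\Delta(t_1,\dots,t_{n-1})^2
\prod_it_i^\nu(t_i-a)(\frac1a-t_i)\,dt_i}
{\int_{[a,1/a]^n}\Delta(t_1,\dots,t_n)^2\prod_it_i^\nu\,dt_i},
\end{equation}
where the numerator is $1$ if $n=1$. In particular $\mu_{\nu,n}>0$.
\end{proposition}

\begin{proof}
Andr\'eief's formula \cite{An} states that, for a measure $\omega$ and square
integrable functions $u_1,\dots,u_l,v_1,\dots,v_l$,
\[
\int\det(u_i(t_j))\det(v_i(t_j))\,d\omega(t_1)\cdots d\omega(t_l)
=l!\,\det\Big(\int u_iv_j\,d\omega\Big).
\]
With $d\omega=t^\nu dt$ on $[a,1/a]$, it shows that the denominator is $n!\,g$.
The numerator is $(-1)^{n-1}$ times the integral of
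$\Delta(t_1,\dots,t_{n-1},\frac1a)\,\Delta(t_1,\dots,t_{n-1},a)$. Expand these
Vandermonde determinants in powers of $\frac1a$ and of $a$, and apply the formula
to each product of minors. This produces the cofactors of $G$, and the integral
equals
\[
(n-1)!\,g\sum_{i,j}(G^{-1})_{ij}\,a^{1-i}a^{j-1}=(n-1)!\,g\,k(x,-x).
\]
Now use \eqref{eq:mu}.
\end{proof}

\section{Non-linear equations for zeros in arithmetic progression}

We mark $V$, $k$, $g$, $\mu$ with an index $0$ for the parameter $\nu$, and with
an index $1$ for $\nu+1$. Thus $V_1=e^{y/2}V_0$. Put
\[
m=\nu+n,\qquad \lambda=\frac{\nu+1}2+n,\qquad p=\Big(\log\frac{g_1}{g_0}\Big)'.
\]
Let $f$ be the function $r_{-\lambda}$ of the space $V_0$, and let $h$ be the
function $h_n$ of the space $V_1$. The last exponent of $V_1$ is
$\lambda-\frac12$, so Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:fh}
(f^\pm)'=\pm\lambda f^\pm+\mu_0f^\mp,\qquad
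(h^\mp)'=\pm(\lambda-\tfrac12)h^\mp+\mu_1h^\pm.
\end{equation}

\begin{lemma}\label{lem:rank}
For all $y$ and $\eta$,
\begin{equation}\label{eq:rank}
e^{(y-\eta)/2}k_1(y,\eta)-k_0(y,\eta)=f(y)\,e^{-\eta/2}h(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta$. Paired with $v\in V_0$, each of the two terms on the left gives
$v(\eta)$, because $e^{y/2}v\in V_1$. So the left side is orthogonal to $V_0$.
Expanding $k_1$ in exponentials of $y$ shows that the left side is congruent to
$e^{\lambda y}e^{-\eta/2}h(\eta)$ modulo $V_0$. The right side has the same two
properties, and they determine a function uniquely.
\end{proof}

Evaluate \eqref{eq:rank} at the four points $(\pm x,\pm x)$, $(\pm x,\mp x)$.
The sum of the exponents increases by $\frac n2$ from $V_0$ to $V_1$. So
\eqref{eq:diag} and \eqref{eq:mu} give
\begin{equation}\label{eq:corners}
p\pm n=2e^{\mp x/2}f^\pm h^\pm,\qquad\qquad
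U_\pm:=\mu_0-e^{\pm x}\mu_1=2e^{\pm x/2}f^\pm h^\mp.
\end{equation}

\begin{theorem}\label{thm:system}
The functions $\mu_0$, $\mu_1$, $p$ satisfy
\begin{subequations}
\begin{align}
\mu_0'&=p\mu_0+\frac{m\mu_1-(m+1)\mu_0\ch x}{\sh x},\label{eq:s0}\\
\mu_1'&=-p\mu_1+\frac{m\mu_1\ch x-(m+1)\mu_0}{\sh x},\label{eq:s1}\\
p'&=\mu_0^2-\mu_1^2,\label{eq:s2}\\
p^2-n^2&=(\mu_0-a\mu_1)(\mu_0-\mu_1/a).\label{eq:s3}
\end{align}
\end{subequations}
Moreover $a\mu_1<\mu_0<\mu_1/a$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:s2} follows from \eqref{eq:tau}. Both sides of \eqref{eq:s3}
equal $4f^+f^-h^+h^-$, by \eqref{eq:corners}. Next, differentiate $U_\pm$ using
\eqref{eq:fh}, and substitute from \eqref{eq:corners}:
\[
U_\pm'=\pm2\lambda U_\pm+\mu_0(p\mp n)+e^{\pm x}\mu_1(p\pm n).
\]
Since $2\lambda-n=m+1$, this rearranges to
\[
(\mu_0'-p\mu_0)-e^{\pm x}(\mu_1'+p\mu_1)=\pm\big((m+1)\mu_0-me^{\pm x}\mu_1\big).
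\]
Solving these two linear equations gives \eqref{eq:s0} and \eqref{eq:s1}.

Up to positive factors, $f$ and $h$ are the monic orthogonal polynomials in
$t=e^y$ of degrees $n$ and $n-1$, for the weights $t^\nu$ and $t^{\nu+1}$ on
$[a,1/a]$. (The leading coefficient of $h$ is $\ip hh>0$.) All zeros of such
polynomials lie in the open interval \cite[Theorem~3.3.1]{Sz}. Hence $f^+$,
$f^-$, $h^+$ and $-h^-$ all have the sign $(-1)^n$, and $U_+<0<U_-$.
\end{proof}

Now put $q=a\mu_1/\mu_0$, $b=a^2$ and $\cD=b\frac d{db}=-\frac12\frac d{dx}$. As
$\mu_0>0$, the last inequalities say that $b<q<1$. From \eqref{eq:s0} and
\eqref{eq:s1},
\[
\frac{q'}q=-1-2p+\frac{(2m+1)(1+b)-2mq-2(m+1)b/q}{1-b}.
\]
Equations \eqref{eq:s2} and \eqref{eq:s3} become
\[
\cD p=\frac{\mu_0^2}{2b}(q^2-b),\qquad p^2-n^2=\frac{\mu_0^2}b(q-1)(q-b).
\]
We have therefore obtained
\begin{equation}\label{eq:qp}
\frac{\cD q}q=p+\rho,\qquad \cD p=\tfrac12H\,(p^2-n^2),
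\end{equation}
where
\[
\rho=\frac{(q-1)S}{(b-1)q},\qquad S=(m+1)b-mq,\qquad H=\frac{q^2-b}{(q-1)(q-b)}.
\]

\begin{proposition}\label{prop:PVI}
If $(q,p)$ solves \eqref{eq:qp} on an interval where $b\neq0,1$ and
$q\neq0,1,b$, then $q$ solves \eqref{eq:PVI} with the parameters \eqref{eq:par}.
\end{proposition}

\begin{proof}
Put $u=\cD q/q$ and
\[
J=\frac{b(q-1)}{(b-1)(q-b)},\qquad
R=\frac{(q-1)(q-b)}{(b-1)^2}\Big(m^2-\frac{(m+1)^2b}{q^2}\Big).
\]
We note that
\[
H=\frac q{q-1}+\frac q{q-b}-1,\qquad
J=\frac b{b-1}+\frac b{q-b}=H+\frac{q-b}{(b-1)(q-1)}.
\]
Multiply \eqref{eq:PVI} by $b^2/q$. The left side becomes $\cD u+u^2-u$, and the
terms in $\gamma$ and $\delta$ become $\gamma(J-H)+\delta J$. So the equation to
be proved is
\[
\cD u=\tfrac12H(u^2-n^2)-Ju+\tfrac12(J+R).
\]
On the other hand \eqref{eq:qp} gives
\[
\cD u=\tfrac12H\big((u-\rho)^2-n^2\big)+q\rho_q\,u+b\rho_b,
\]
with $\rho_q$, $\rho_b$ the partial derivatives of $\rho$. It remains to check
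two identities between rational functions of $q$ and $b$:
\begin{equation}\label{eq:two}
H\rho-q\rho_q=J,\qquad\qquad H\rho^2+2b\rho_b=J+R.
\end{equation}
Write $d=q-b$, so that $S=b-md=q-(m+1)d$. The first identity follows from
\[
H-\frac{q\rho_q}\rho=\frac qd+\frac{mq}S=\frac{qb}{dS}=\frac J\rho.
\]
For the second, $\rho_b=\frac{(q-1)(mq-m-1)}{q(b-1)^2}$, and the two expressions
for $S$ give
\begin{align*}
\frac{(b-1)^2q^2d}{q-1}\,(H\rho^2-R)
&=q^2\big(S^2-m^2d^2\big)-b\big(S^2-(m+1)^2d^2\big)\\
&=q^2\big(b^2-2mbd\big)-b\big(q^2-2(m+1)qd\big)\\
&=b(b-1)q^2-2bqd\,(mq-m-1)\\
&=\frac{(b-1)^2q^2d}{q-1}\,(J-2b\rho_b).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:T}
The unknowns of the non-linear system of \cite{B} are $X=f^-/(af^+)$ and
$Y=-h^-/(ah^+)$. By \eqref{eq:corners}, the auxiliary variable $T=1/(1+aXY)$
used there equals $(p+n)/2n$, and \eqref{eq:qp} is equivalent to the pair of
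equations for $q$ and $T$ stated there. Recognizing this variable as a
logarithmic derivative of $g_1/g_0$ is what makes its differential equation an
immediate consequence of \eqref{eq:tau} and \eqref{eq:corners}.
\end{remark}

\section{Conclusion}

The preceding results add up to the theorem of \cite{B}.

\begin{theorem}\label{thm:main}
Let $x>0$ and $a=e^{-x}$, and let $\sigma=(-i\kappa_1,\dots,-i\kappa_n)$ consist
of $n$ distinct purely imaginary numbers.
\begin{enumerate}
\item Exactly one entire function $\cE_\sigma$ satisfies the normalization
\eqref{eq:norm} and gives the reproducing kernel of $PW_x(\sigma)$ by
\eqref{eq:K}, where $\cF_\sigma(w)=\overline{\cE_\sigma(\overline w)}$. It
satisfies $\cF_\sigma(w)=\cE_\sigma(-w)$ and
\[
-a\frac d{da}\cE_\sigma(w)=-iw\,\cE_\sigma(w)+\mu_\sigma(a)\,\cF_\sigma(w)
\]
for a real function $\mu_\sigma$.

\item The function $\mu_\sigma$ is given by the bordered Gram determinant
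\eqref{eq:gram}, and
\[
\mu_\sigma(a)^2=-a\frac d{da}a\frac d{da}\log
\det\Big(\int_{-x}^xe^{(\kappa_i+\kappa_j)y}\,dy\Big)_{1\leq i,j\leq n}.
\]
It is also given by the Wronskian formula \eqref{eq:W} whenever that formula has
a meaning, that is, when no $\kappa_i+\kappa_j$ vanishes.

\item Let $\nu\in\RR$ and $\kappa_j=\frac{\nu+1}2+j-1$. Then
$\mu_\sigma=\mu_{\nu,n}$ is the quotient of multiple integrals \eqref{eq:int}.
As a function of $b=a^2\in(0,1)$, the quotient
\[
q_{\nu,n}=\frac{a\,\mu_{\nu+1,n}}{\mu_{\nu,n}}
\]
satisfies $b<q_{\nu,n}<1$ and solves the Painlev\'e~VI equation \eqref{eq:PVI}
with
\[
(\alpha,\beta,\gamma,\delta)=\Big(\frac{(\nu+n)^2}2,\,-\frac{(\nu+n+1)^2}2,\,
\frac{n^2}2,\,\frac{1-n^2}2\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Proposition~\ref{prop:E}, with $\mu_\sigma$ the function
\eqref{eq:mu}. Part 2 is contained in Propositions~\ref{prop:gram}
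and~\ref{prop:W}. The integral formula is Proposition~\ref{prop:int}. The bounds
on $q_{\nu,n}$ and the system \eqref{eq:qp} were deduced from
Theorem~\ref{thm:system}, and Proposition~\ref{prop:PVI} then gives
Painlev\'e~VI.
\end{proof}

\end{document}
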